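\documentclass[a4paper,english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\kt}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}
\newcommand{\pp}[1]{\kk{#1}\bb{#1}}

\begin{document}

\title{Entanglement sharing via qudit channels: The exact advantage of
nonmaximally entangled states for one-shot optimal singlet fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two remote parties share entanglement by a single use of a noisy
$d$-dimensional channel followed by trace-preserving LOCC. We ask how much
they can lose by transmitting half of a maximally entangled state. For every
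$d\geq2$ we determine exactly which pairs $(\F,\F_{\Phi})$ occur, where $\F$
is the optimal singlet fraction of a channel and $\F_{\Phi}$ is the best value
attainable with a maximally entangled input. In particular
$\F_{\Phi}\geq\F^{2}+(1-\F)/d$, and the largest ratio $\F/\F_{\Phi}$ is
asymptotic to $\sqrt{d}/2$. We also find $\F$ and the unique optimal input for
the channels of Pal and Bandyopadhyay and for all channels below an explicit
noise threshold, which is best possible for $d\geq4$. For negativity we prove
an analogous quadratic bound, and show that nonmaximally entangled inputs are
necessary for almost every channel that can create negativity.
\end{abstract}
\maketitle

\section{Introduction}

Remote parties restricted to local operations and classical communication
(LOCC) cannot create entanglement. They must obtain it by sending quantum
systems through channels, which in practice are noisy. When many uses of a
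channel are available the noise can be removed by distillation
\cite{BDSW}. When only one use is available, the choice of the transmitted
state becomes a central part of the problem.

In this paper we study the one-shot protocol of Refs.~\cite{BG,PBG,PB}. Alice
prepares $\kt{\psi}\in\mathbb{C}^{d}\otimes\mathbb{C}^{d}$ and sends the second
qudit to Bob through a $d$-dimensional channel $\Lambda$, so that they share
$\rho_{\psi,\Lambda}=(\mathcal{I}\otimes\Lambda)(\pr{\psi})$. They may then
apply any trace-preserving LOCC (TP-LOCC). With
$\kt{\Phi^{+}}=\frac{1}{\sqrt d}\sum_{i=0}^{d-1}\kt{ii}$, the highest singlet
fraction obtainable from a state $\rho$, and the one-shot optimal singlet
fraction of the channel, are
\begin{equation}
\F^{*}(\rho)=\sup_{{\rm L}\in\text{TP-LOCC}}
\langle\Phi^{+}|{\rm L}(\rho)\kt{\Phi^{+}},\qquad
\F(\Lambda)=\max_{\psi}\F^{*}(\rho_{\psi,\Lambda}).
\end{equation}
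These quantities determine the best fidelity of teleportation \cite{HHH}. A
second figure of merit is the negativity
$\N(\rho)=\frac12(\|\rho^{\Gamma}\|_{1}-1)$, where $\Gamma$ is transposition of
Bob's system. It satisfies \cite{VW}
\begin{equation}
\F^{*}(\rho)\leq\frac{1+2\N(\rho)}{d},\label{eq:VW}
\end{equation}
and its optimal value is $\N(\Lambda)=\max_{\psi}\N(\rho_{\psi,\Lambda})$. The
outputs of any two maximally entangled inputs differ by a unitary on Alice's
side. The performance of all such inputs is therefore given by the first two of
the quantities
\begin{equation}
\F_{\Phi}(\Lambda)=\F^{*}(\rho_{\Phi^{+},\Lambda}),\qquad
\N_{\Phi}(\Lambda)=\N(\rho_{\Phi^{+},\Lambda}),\qquad
\lambda(\Lambda)=\lambda_{\max}(\rho_{\Phi^{+},\Lambda}).
\end{equation}
The third, the largest eigenvalue of the Choi state, is the optimal singlet
fraction when no post-processing is allowed \cite{PBG,PB,SS}. Hence
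$\F(\Lambda)\geq\lambda(\Lambda)$. We omit the argument $\Lambda$ when it is
clear.

For qubit channels that are not entanglement breaking, Pal, Bandyopadhyay and
Ghosh \cite{PBG} proved that $\F=\lambda$, and that $\F>\F_{\Phi}$ exactly when
the channel is nonunital. For amplitude damping, the subject of
Ref.~\cite{BG}, one also has $\N>\N_{\Phi}$ \cite{PBG,SADL}. Related effects
occur when both qubits pass through noise \cite{MFS}.

In higher dimensions, Pal and Bandyopadhyay \cite{PB} considered the channels
$\Omega$ with Kraus operators
\begin{equation}
{\rm diag}(1,x_{1},\dots,x_{d-1}),\qquad
\sqrt{1-x_{m}^{2}}\,|0\rangle\langle m|\quad(m=1,\dots,d-1),\qquad 0<x_{m}<1.
\label{eq:Omega}
\end{equation}
They proved that $\F>\F_{\Phi}$ and $\N>\N_{\Phi}$ if $d\geq3$ and the $x_{m}$
are not all equal. They left open the value of $\F(\Omega)$, the optimal input,
and the question of strictness for negativity in the case of general nonunital
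qubit channels. Siddhu and Smolin \cite{SS} subsequently analyzed the problem
without post-processing in every dimension, and noted that with post-processing
no general method is known beyond qubits. For negativity, $1+2\N(\Lambda)$ is a
diamond norm \cite{HW}. General results on that norm give
$1+2\N\leq d(1+2\N_{\Phi})$ \cite{KR} and a criterion for the optimality of
maximally entangled inputs \cite{JP,NPPZ}; see also \cite{LQ}.

To our knowledge, these works do not determine how large the advantage of
nonmaximally entangled inputs can be, or how common it is for $d\geq 3$. Our
main results are as follows.
\begin{itemize}
\item In every dimension we find the exact set of pairs $(\F,\F_{\Phi})$
realized by quantum channels (Theorem~\ref{thm:region}). It follows that every
channel obeys
\begin{equation}
\F_{\Phi}\geq\F^{2}+\frac{1-\F}{d},\qquad
\frac{\F}{\F_{\Phi}}\leq\frac{d}{2\sqrt d-1},\qquad
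\F-\F_{\Phi}\leq\frac{(d-1)^{2}}{4d^{2}}.\label{eq:three}
\end{equation}
Equality is attained in the first bound whenever $d\F$ is an integer, in the
second when $d$ is a square, and in the third when $d$ is odd.

\item We prove that $\F=\lambda$, with a unique optimal input, for all channels
$\Omega$ and for every channel with $\lambda>\max\{3/4,1-1/d\}$
(Theorem~\ref{thm:formula}). For $d\geq4$ this threshold cannot be lowered. For
almost all channels above it, the optimal input is nonmaximally entangled.

\item Every channel satisfies $\N(1+2\N)\leq d\,\N_{\Phi}$, and equality is
attained whenever $1+2\N$ is an integer (Theorem~\ref{thm:neg}). The strict
inequality $\N>\N_{\Phi}$ holds for almost every channel with $\N>0$, and for
every nonunital qubit channel with $\N>0$.
\end{itemize}

\section{Results}

For a $d\times d$ matrix $K$ let $\kk{K}=(I\otimes K)\sum_{i}\kt{ii}$. A channel
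with Kraus operators $K_{l}$ has the Choi operator
\[
C=d\,\rho_{\Phi^{+},\Lambda}=\sum_{l}\pp{K_{l}},\qquad\Tr_{B}C=I.
\]
The channels form a convex body in a real affine space of dimension
$d^{4}-d^{2}$, and ``almost every'' refers to Lebesgue measure on this space.
For a bipartite operator $R$ we write
$R_{X}=(X\otimes I)R(X^{\dagger}\otimes I)$. Every input has the form
$(X\otimes I)\kk{I}$ with $\|X\|_{2}^{2}=\Tr X^{\dagger}X=1$, and its output is
$C_{X}$. Its squared Schmidt coefficients $p_{i}$ are the eigenvalues of
$XX^{\dagger}$.

We call an operator $S$ PPT if $S\geq0$ and $S^{\Gamma}\geq0$. Let
$\mathcal{M}$ be the closure of the set of operators
${\rm L}^{\dagger}(\pr{\Phi^{+}})$ with ${\rm L}$ a TP-LOCC. This set is
compact, and $\F^{*}(\rho)=\max_{M\in\mathcal{M}}\Tr M\rho$. Each
$M\in\mathcal{M}$ satisfies $0\leq M\leq I$ and, by (\ref{eq:VW}),
\begin{equation}
\Tr MS\leq\frac{\Tr S}{d}\quad\text{for every PPT operator }S.\label{eq:PPT}
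\end{equation}

We begin with two lemmas that will be used repeatedly. The upper bounds in the
first are instances of a standard method, due to Rains \cite{Rains} for states
and developed for channels in \cite{WFD,BW}. Throughout,
$D={\rm diag}(x_{0},\dots,x_{d-1})$ is a nonzero matrix with
$0\leq x_{i}\leq1$, and
\[
\kt{\psi_{D}}=\frac{1}{\sqrt{\Tr D^{2}}}\sum_{i}x_{i}\kt{ii}.
\]
We say that an optimal input is \emph{unique} if it is unique up to a unitary
on Alice's qudit.

\begin{lem}\label{lem:cert}
Let $S$ be PPT with $S\geq C$.

(a) $\F_{\Phi}\leq\Tr S/d^{2}$.

(b) If $D$ is one of the Kraus operators of $\Lambda$ and $\Tr_{B}S=sI$ with
$s=\Tr D^{2}$, then $\F=\lambda=s/d$. This value is attained by
$\kt{\psi_{D}}$ without post-processing.

(c) If, in addition, $D$ is invertible and $\ker(S-C)$ is contained in the span
of $\kk{D}$, then the optimal input is unique.
\end{lem}
\begin{proof}
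Since $S_{X}$ is PPT, (\ref{eq:PPT}) gives
$\Tr MC_{X}\leq\Tr MS_{X}\leq\Tr S_{X}/d$ for all $M\in\mathcal{M}$. Taking
$X=I/\sqrt d$ proves (a).

In case (b) we have $\Tr S_{X}=s$ for every input, so $\F\leq s/d$. The output
of $\kt{\psi_{D}}$ has overlap $\bb{D}C\kk{D}/(ds)$ with $\kt{\Phi^{+}}$, and
$C\geq\pp{D}$. Hence
\[
\frac sd\leq\frac{\bb{D}C\kk{D}}{ds}\leq\lambda\leq\F\leq\frac sd ,
\]
and equality holds throughout.

For (c), let $X$ and $M$ be optimal and put
$M'=(X^{\dagger}\otimes I)M(X\otimes I)\geq0$. Then $\Tr M'(S-C)=0$, so
$M'=c\pp{D}$. From $\Tr M'C=s/d$ we get $c=1/(ds)$. The matrix
$X^{\dagger}(\Tr_{B}M)X=cD^{2}$ is invertible, hence so is $X$. Therefore
$M=(Y\otimes I)\pp{I}(Y^{\dagger}\otimes I)$, where $X^{\dagger}Y=\sqrt c\,D$.
Applying (\ref{eq:PPT}) to pure product states gives $YY^{\dagger}\leq I/d$, and
so
\[
\frac1d=cs=\Tr(XX^{\dagger}YY^{\dagger})\leq\frac1d .
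\]
Because $XX^{\dagger}>0$, equality forces $Y=U/\sqrt d$ with $U$ unitary. Thus
$X=UD/\sqrt s$.
\end{proof}

By a \emph{damping channel} we mean a channel with Kraus operators $D$ and
$\sqrt{\gamma_{ji}}\,|i\rangle\langle j|$ for $i\neq j$, where
$\gamma_{ji}\geq0$ and $\sum_{i\neq j}\gamma_{ji}=1-x_{j}^{2}$ for each $j$. Its
Choi operator is $R(\gamma)$, where
\begin{equation}
R(a)=\pp{D}+\sum_{i\neq j}a_{ji}\pr{ji}.
\end{equation}
The partial transpose of $R(a)$ is the direct sum of the numbers $x_{i}^{2}$
and the blocks
\begin{equation}
\begin{pmatrix}a_{ij}&x_{i}x_{j}\\ x_{i}x_{j}&a_{ji}\end{pmatrix},\qquad i<j.
\label{eq:block}
\end{equation}
For nonnegative $a$, therefore, $R(a)$ is PPT if and only if
$a_{ij}a_{ji}\geq x_{i}^{2}x_{j}^{2}$ for all $i<j$. In particular, with
$s=\Tr D^{2}$, the operators
\begin{equation}
S_{0}=\pp{D}+\sum_{i\neq j}x_{i}^{2}\pr{ji},\qquad S_{1}=s\sum_{i}\pr{ii}
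\label{eq:S01}
\end{equation}
are PPT, and both have partial trace $\Tr_{B}$ equal to $sI$. Both dominate
$\pp{D}$. Moreover, $S_{1}-\pp{D}$ is positive definite on the orthogonal
complement of $\kk{D}$ within the span of the vectors $\kt{ii}$.

\begin{lem}\label{lem:damp}
If a damping channel satisfies $\gamma_{ji}\leq x_{i}^{2}$ for all $i\neq j$,
then $\F=\lambda=\Tr D^{2}/d$, and $\kt{\psi_{D}}$ is optimal. If all these
inequalities are strict, the optimal input is unique.
\end{lem}
\begin{proof}
The hypothesis says that $S_{0}\geq C$, so Lemma~\ref{lem:cert}(b) applies. In
the strict case $D$ is invertible. For
$S=(1-\epsilon)S_{0}+\epsilon S_{1}$ we have
\[
S-C=\sum_{i\neq j}\left[(1-\epsilon)x_{i}^{2}-\gamma_{ji}\right]\pr{ji}
+\epsilon\left(S_{1}-\pp{D}\right).
\]
For small $\epsilon>0$ this is positive semidefinite with kernel spanned by
$\kk{D}$, and Lemma~\ref{lem:cert}(c) applies.
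\end{proof}

\subsection*{Main results}

For $s\geq1$ write $s=r+f$, with $r$ an integer and $0\leq f<1$, and define
\begin{equation}
h(s)=\max_{0\leq k\leq1}\left[(r+k\sqrt f)^{2}-r-k^{2}\right]
=\begin{cases}
\dfrac{r^{2}}{1-f}-r, & r\sqrt f\leq1-f,\\[2mm]
(r+\sqrt f)^{2}-r-1, & r\sqrt f>1-f.
\end{cases}\label{eq:h}
\end{equation}
The choice $k=\sqrt f$ shows that $h(s)\geq s(s-1)$. Equality holds when $s$ is
an integer.

\begin{thm}\label{thm:region}
Let $d\geq2$. There is a $d$-dimensional channel with $\F(\Lambda)=u$ and
$\F_{\Phi}(\Lambda)=v$ if and only if
\begin{equation}
\frac1d\leq u\leq1\qquad\text{and}\qquad
\frac1d+\frac{h(du)}{d^{2}}\leq v\leq u.\label{eq:region}
\end{equation}
\end{thm}

The bounds $1/d\leq\F_{\Phi}\leq\F\leq1$ are immediate, since the parties can
always prepare $\kt{00}$. The rest of the theorem follows from three lemmas.
The first shows that an optimal input has no large Schmidt coefficient, and
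uses this to build a good protocol for the maximally entangled input. The
protocol is of the filter-or-replace type introduced for two qubits by
Verstraete and Verschelde \cite{VV}.

\begin{lem}\label{lem:filter}
Let $s=d\,\F(\Lambda)$, and let $p_{i}$ be the squared Schmidt coefficients of
an optimal input. Then $w_{i}:=\sqrt{sp_{i}}\leq1$ for all $i$, and
\begin{equation}
d^{2}\F_{\Phi}\geq d+G(w),\qquad
G(w):=\max_{k\in[0,1]^{d}}
\Big[\Big(\sum_{i}w_{i}k_{i}\Big)^{2}-\sum_{i}k_{i}^{2}\Big].
\end{equation}
\end{lem}
\begin{proof}
Let $X$ and $M\in\mathcal{M}$ attain $\F$. On the space of $d\times d$ matrices
consider the positive semidefinite sesquilinear form
\[
Q(Y,Z)=\Tr\left[M(Z\otimes I)C(Y^{\dagger}\otimes I)\right].
\]
We have $Q(Y,Y)\leq\F\|Y\|_{2}^{2}$ for all $Y$, with equality at $Y=X$. So $X$
is an eigenvector of this form with eigenvalue $\F$, that is,
$Q(Y,X)=\F\,\Tr Y^{\dagger}X$. The Cauchy--Schwarz inequality for $Q$ now gives
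\begin{equation}
\Tr MC_{Y}=Q(Y,Y)\geq\F\,|\Tr Y^{\dagger}X|^{2}\qquad\text{for every }Y.
\label{eq:key}
\end{equation}
Let $X=\sum_{i}\sqrt{p_{i}}\,|a_{i}\rangle\langle b_{i}|$ be a singular value
decomposition. For $Y=|a_{i}\rangle\langle b_{i}|$ the output $C_{Y}$ is a
product state. Hence (\ref{eq:PPT}) and (\ref{eq:key}) give $\F p_{i}\leq1/d$,
which is $w_{i}\leq1$.

Now suppose the parties share $\rho_{\Phi^{+},\Lambda}=C/d$. Alice applies the
filter $Y=\sum_{i}k_{i}|a_{i}\rangle\langle b_{i}|$, with $0\leq k_{i}\leq1$,
and announces the outcome. The filter succeeds with probability
$\sum_{i}k_{i}^{2}/d$ and leaves the unnormalized state $C_{Y}/d$. On success
they run a protocol that realizes $M$ to any desired accuracy. On failure they
prepare $\kt{00}$. By (\ref{eq:key}),
\[
\F_{\Phi}\geq\frac{\Tr MC_{Y}}{d}+\frac1d\Big(1-\frac1d\sum_{i}k_{i}^{2}\Big)
\geq\frac{1}{d^{2}}\Big[\Big(\sum_{i}w_{i}k_{i}\Big)^{2}+d-\sum_{i}k_{i}^{2}\Big].
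\]
Maximizing over $k$ completes the proof.
\end{proof}

\begin{lem}\label{lem:scalar}
If $w\in[0,1]^{d}$ and $\sum_{i}w_{i}^{2}=s\geq1$, then $G(w)\geq h(s)$.
\end{lem}
\begin{proof}
Let $\varphi(y)=\max_{0\leq k\leq1}(2k\sqrt y-k^{2})$. This function equals $y$
for $0\leq y\leq1$ and $2\sqrt y-1$ for $y\geq1$, so it is concave. Using
$z^{2}=\max_{t\geq0}(2tz-t^{2})$ for $z\geq0$ and interchanging the two maxima,
we find
\[
G(w)=\max_{t\geq0}\Big[\sum_{i}\varphi(t^{2}w_{i}^{2})-t^{2}\Big].
\]
For fixed $t$ the bracket is a symmetric concave function of
$y=(w_{0}^{2},\dots,w_{d-1}^{2})$. The vertices of the polytope
$\{y\in[0,1]^{d}:\sum_{i}y_{i}=s\}$ are the permutations of
$(1,\dots,1,f,0,\dots,0)$, with $r$ ones. For every $t$ the bracket is thus
smallest at
\begin{equation}
w^{*}=(\underbrace{1,\dots,1}_{r},\sqrt f,0,\dots,0),\label{eq:wstar}
\end{equation}
where the entry $\sqrt f$ is absent if $s=d$. Hence $G(w)\geq G(w^{*})$.
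Restricting to filters $(1,\dots,1,k,0,\dots,0)$ gives $G(w^{*})\geq h(s)$.
\end{proof}

Lemmas \ref{lem:filter} and \ref{lem:scalar} show that (\ref{eq:region}) is
necessary. We next show that it is sufficient.

\begin{lem}\label{lem:attain}
Every pair $(u,v)$ satisfying (\ref{eq:region}) is realized by a channel.
\end{lem}
\begin{proof}
Put $s=du$. For $s=1$ take any entanglement breaking channel, and for $s=d$
take the identity. Now let $1<s<d$. For $x\in[0,1]^{d}$ with
$\sum_{i}x_{i}^{2}=s$, let $\Lambda_{x}$ be the damping channel with
\begin{equation}
\gamma_{ji}=x_{i}^{2}\,\frac{1-x_{j}^{2}}{s-x_{j}^{2}}.\label{eq:rates}
\end{equation}
These rates are correctly normalized and satisfy $\gamma_{ji}\leq x_{i}^{2}$.
By Lemma~\ref{lem:damp}, $\F(\Lambda_{x})=u$ for every such $x$.

First take $x=w^{*}$. The levels $0,\dots,r-1$ do not decay, and level $r$
decays to each of them with probability $g=(1-f)/r$. Define
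\[
S=C+\sum_{\substack{i,j<r\\ i\neq j}}\pr{ij}
+\sum_{i<r}\left(\alpha\pr{ir}+\beta\pr{ri}\right),\qquad
(\alpha,\beta)=\begin{cases}
(f/g,\,0), & \sqrt f\leq g,\\
(\sqrt f,\,\sqrt f-g), & \sqrt f>g.
\end{cases}
\]
In both cases $\alpha,\beta\geq0$ and $\alpha(g+\beta)=f$. Thus $S\geq C$, and
$S$ is PPT by (\ref{eq:block}). Comparing with (\ref{eq:h}),
\[
\Tr S=d+r(r-1)+r(\alpha+\beta)=d+h(s).
\]
Lemma~\ref{lem:cert}(a) and the lower bound already proved give
$\F_{\Phi}(\Lambda_{w^{*}})=1/d+h(s)/d^{2}$.

Next take $x_{i}^{2}=s/d$ for all $i$. Then $\kt{\psi_{D}}=\kt{\Phi^{+}}$, so
$\F_{\Phi}=u$. Move the vector $(x_{i}^{2})$ along the line segment joining
these two choices. The channel $\Lambda_{x}$ varies continuously, and
$|\F^{*}(\rho)-\F^{*}(\rho')|\leq\|\rho-\rho'\|_{1}$. Hence $\F_{\Phi}$ takes
every intermediate value while $\F$ stays equal to $u$.
\end{proof}

This proves Theorem~\ref{thm:region}. Let us record its consequences. With
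$s=d\F$, the inequality $h(s)\geq s(s-1)$ gives the first bound in
(\ref{eq:three}), and hence
\[
\frac{\F}{\F_{\Phi}}\leq\frac{d}{s+d/s-1},\qquad
\F-\F_{\Phi}\leq\frac{(s-1)(d-s)}{d^{2}}.
\]
Both are attained for each integer $s$. The right-hand sides are largest at
$s=\sqrt d$ and $s=(d+1)/2$ respectively, which gives the other two bounds and
their equality cases. Rounding $s$ to an integer shows that, as $d\to\infty$,
the largest ratio is asymptotic to $\sqrt d/2$ and the largest difference tends
to $1/4$. For example, in dimension nine there is a channel with $\F=1/3$ and
$\F_{\Phi}=5/27$, and no channel has a larger ratio. For $d=2$ the channel
$\Lambda_{w^{*}}$ is amplitude damping, so the example of Ref.~\cite{BG} is
extremal among all qubit channels.

\medskip

We now turn to the value of $\F$ for individual channels. Choose Kraus
operators such that the $\kk{K_{l}}$ are orthogonal eigenvectors of $C$, with
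$\kk{K_{0}}$ belonging to the largest eigenvalue. The state
$\kt{\psi'}\propto\kk{K_{0}^{\dagger}}$ is the candidate for the optimal input
proposed in Ref.~\cite{PB}.

\begin{thm}\label{thm:formula}
(a) For every channel $\Omega$ of the form (\ref{eq:Omega}),
\[
\F(\Omega)=\frac1d\Big(1+\sum_{m=1}^{d-1}x_{m}^{2}\Big),
\]
and the unique optimal input is proportional to
$\kt{00}+\sum_{m}x_{m}\kt{mm}$. In particular $\F>\F_{\Phi}$, even when all the
$x_{m}$ are equal.

(b) If $\lambda(\Lambda)>\max\{3/4,\,1-1/d\}$, then
$\F(\Lambda)=\lambda(\Lambda)$ and $\kt{\psi'}$ is the unique optimal input.
Hence $\F>\F_{\Phi}$ unless $K_{0}$ is proportional to a unitary, and this
exception has measure zero.

(c) For each $d\geq3$ there are channels with $\F>\lambda$ and $\lambda$
arbitrarily close to $1-1/d$.
\end{thm}

Part (a) is the strict case of Lemma~\ref{lem:damp}, because $x_{0}=1$ and the
only nonzero rates are $\gamma_{m0}=1-x_{m}^{2}<1$. For part (b) we need PPT
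operators adapted to arbitrary Kraus operators. The construction below follows
the idea of Matsumoto's reverse estimation \cite{Mat}.

\begin{lem}\label{lem:SH}
Let $D$ be invertible and $s=\Tr D^{2}$. Let $H\neq0$ be Hermitian with
$\Tr D^{2}H=0$, and put $c_{H}=\Tr D^{2}H^{2}$. There is a separable operator
$S_{H}$ such that
\[
\Tr_{B}S_{H}=sI,\qquad S_{H}\geq\pp{D}+\frac{s}{c_{H}}\pp{DH}.
\]
\end{lem}
\begin{proof}
Let $H=\sum_{k}\eta_{k}\pr{e_{k}}$ with $\{e_{k}\}$ an orthonormal basis, and
put $q_{k}=\langle e_{k}|D^{2}\kt{e_{k}}>0$. Define a linear map
$T:\mathbb{C}^{d}\to\mathbb{C}^{d}\otimes\mathbb{C}^{d}$ by
$T\kt{k}=q_{k}^{-1/2}\kt{\bar e_{k}}\otimes D\kt{e_{k}}$, where the bar denotes
complex conjugation. Then $S_{H}=sTT^{\dagger}$ is separable and
$\Tr_{B}S_{H}=sI$.

The vectors $\kt{y}=\sum_{k}\sqrt{q_{k}}\kt{k}$ and
$\kt{z}=\sum_{k}\eta_{k}\sqrt{q_{k}}\kt{k}$ are orthogonal because
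$\Tr D^{2}H=0$. Their squared norms are $s$ and $c_{H}$, so
$I\geq\pr{y}/s+\pr{z}/c_{H}$. Since $T\kt{y}=\kk{D}$ and $T\kt{z}=\kk{DH}$, the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}(b) and (c)]
Unitaries before and after the channel change neither $\F$ nor $\lambda$, and
only rotate the optimal inputs. We may therefore assume $K_{0}=D$, with $x_{0}$
the smallest entry. Then $\kt{\psi'}=\kt{\psi_{D}}$. Put $s=\Tr D^{2}=d\lambda$,
$\delta_{j}=1-x_{j}^{2}$ and $\delta=\sum_{j}\delta_{j}=d-s$. The hypothesis
says that $\delta<1$ and $3\delta<s$. In particular $D$ is invertible.

For $l\geq1$ write $D^{-1}K_{l}=H_{l}+iH_{l}'$ with $H_{l},H_{l}'$ Hermitian.
The orthogonality relation $\Tr DK_{l}=0$ gives
$\Tr D^{2}H_{l}=\Tr D^{2}H_{l}'=0$. Let $H$ run through the nonzero matrices in
the list $H_{1},H_{1}',H_{2},H_{2}',\dots$, counted with multiplicity. Since
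$\kk{K_{l}}=\kk{DH_{l}}+i\kk{DH_{l}'}$,
\begin{equation}
C\leq\pp{D}+2\sum_{H}\pp{DH}.\label{eq:Cbound}
\end{equation}
Set $t_{H}=2c_{H}/s$ and $t=\sum_{H}t_{H}$. For $L=H_{l}+iH_{l}'$ we have
$LL^{\dagger}+L^{\dagger}L=2(H_{l}^{2}+H_{l}'^{2})$. Together with
$\sum_{l\geq1}K_{l}^{\dagger}K_{l}=I-D^{2}$, this gives
\[
st=\sum_{l\geq1}\left(\|K_{l}\|_{2}^{2}+\|D^{-1}K_{l}D\|_{2}^{2}\right)
\leq\delta+\sum_{j}\frac{\delta_{j}x_{j}^{2}}{x_{0}^{2}}
\leq\delta+\delta_{0}+\frac{\delta-\delta_{0}}{1-\delta_{0}}\leq3\delta .
\]
The last step uses $\delta_{0}\leq\delta<1$. Thus $t<1$. With $S_{0},S_{1}$
from (\ref{eq:S01}), the operator
\[
S=\sum_{H}t_{H}S_{H}+\frac{1-t}{2}(S_{0}+S_{1})
\]
is PPT and has $\Tr_{B}S=sI$. By Lemma~\ref{lem:SH} and (\ref{eq:Cbound}),
\[
S-C\geq(1-t)\left[\tfrac12(S_{0}+S_{1})-\pp{D}\right].
\]
The right-hand side is positive semidefinite with kernel spanned by $\kk{D}$.
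Lemma~\ref{lem:cert} now gives the value of $\F$ and the uniqueness of the
optimal input. That input is maximally entangled exactly when $K_{0}$ is
proportional to a unitary.

To see that this case has measure zero, fix a unitary $U$. The Hermitian
operators having $\kk{U}$ as an eigenvector form a real space of dimension
$(d^{2}-1)^{2}+1$. The map $\Tr_{B}$ sends this space onto all Hermitian
$d\times d$ matrices, because each $\kt{a}$ admits a product vector
$\kt{a}\kt{b}$ orthogonal to $\kk{U}$. The condition $\Tr_{B}C=I$ therefore
lowers the dimension by $d^{2}$. Conjugation by $I\otimes V$, with $V$ of unit
determinant, reaches every other choice of $U$ up to a phase and adds $d^{2}-1$
parameters. The exceptional channels thus lie in a smooth image of a manifold
of dimension $(d^{2}-1)^{2}<d^{4}-d^{2}$.

For (c), take the damping channel with $x_{j}=\sqrt{1-\epsilon}$ and
$\gamma_{j,d-1}=\epsilon$ for $j<d-1$, and with $x_{d-1}=0$ and
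$\gamma_{d-1,0}=1$. For $0<\epsilon\leq1/2$ it has
$\lambda=(1-\epsilon)(1-1/d)$. Alice sends $\kt{\psi_{D}}$, and Bob tests
whether his qudit is in the state $\kt{d-1}$. If it is, they prepare $\kt{00}$.
Otherwise they hold $\kt{\psi_{D}}$ undisturbed. The resulting singlet fraction
is $\lambda+\epsilon/d$.
\end{proof}

Finally we consider negativity. Note that $\N(\Lambda)>0$ exactly when $C$ is
not PPT.

\begin{thm}\label{thm:neg}
Let $d\geq2$.

(a) Every channel satisfies
\begin{equation}
\N(1+2\N)\leq d\,\N_{\Phi},\label{eq:negbound}
\end{equation}
and equality occurs for each value $1+2\N\in\{1,\dots,d\}$. Consequently
\[
\frac{1+2\N}{1+2\N_{\Phi}}\leq\frac{d}{2\sqrt d-1},
\]
which is attained when $d$ is a square. The supremum of $\N/\N_{\Phi}$ over
channels with $\N>0$ is $d$.

(b) Almost every channel with $\N>0$ satisfies $\N>\N_{\Phi}$.

(c) A qubit channel with $\N>0$ satisfies $\N>\N_{\Phi}$ if and only if it is
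nonunital.
\end{thm}

The argument of Lemma~\ref{lem:filter} does not carry over directly, because
the relevant form is no longer positive. The following inequality takes the
place of the Cauchy--Schwarz step.

\begin{lem}\label{lem:row}
For every bipartite state $\rho$ and every unit vector $\kt{a}$ of Alice's
system,
\[
\langle a|\big(\Tr_{B}|\rho^{\Gamma}|\big)\kt{a}^{2}
\leq\langle a|(\Tr_{B}\rho)\kt{a}\;\|\rho^{\Gamma}\|_{1}.
\]
\end{lem}
\begin{proof}
Choose Alice's basis so that $\kt{a}=\kt{0}$. Write
$|\rho^{\Gamma}|=\rho^{\Gamma}U$ with $U$ unitary, and expand
$\rho=\sum_{ij}|i\rangle\langle j|\otimes\rho_{ij}$ and
$U=\sum_{ij}|i\rangle\langle j|\otimes U_{ij}$. The matrices
$W_{j}=U_{j0}^{T}$ satisfy $\sum_{j}W_{j}W_{j}^{\dagger}=I$. With
$E=\kt{0}\otimes I$ and $W=\sum_{j}\kt{j}\otimes W_{j}$,
\[
\langle0|\big(\Tr_{B}|\rho^{\Gamma}|\big)\kt{0}
=\sum_{j}\Tr(\rho_{0j}W_{j})=\Tr(E^{\dagger}\rho W).
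\]
Since $\rho\geq0$, the square of this number is at most
$\Tr(E^{\dagger}\rho E)\,\Tr(\rho WW^{\dagger})$. The first factor is
$\langle0|(\Tr_{B}\rho)\kt{0}$. The second equals
$\Tr[\rho^{\Gamma}(WW^{\dagger})^{\Gamma}]$, so it suffices to show that
$(WW^{\dagger})^{\Gamma}$ has operator norm at most one.

The full transpose of $(WW^{\dagger})^{\Gamma}$ is
$V=\sum_{ij}|j\rangle\langle i|\otimes W_{i}W_{j}^{\dagger}$. For unit vectors
$\kt{y}=\sum_{j}\kt{j}\kt{y_{j}}$ and $\kt{z}=\sum_{i}\kt{i}\kt{z_{i}}$,
\[
|\langle y|V\kt{z}|
\leq\sum_{ij}\|W_{i}^{\dagger}y_{j}\|\,\|W_{j}^{\dagger}z_{i}\|
\leq\Big(\sum_{ij}\|W_{i}^{\dagger}y_{j}\|^{2}\Big)^{1/2}
\Big(\sum_{ij}\|W_{j}^{\dagger}z_{i}\|^{2}\Big)^{1/2}=1.
\]
This proves the lemma.
\end{proof}

\begin{lem}\label{lem:stat}
Let $\nu=1+2\N(\Lambda)$, and let the input $X$ attain $\N(\Lambda)$. Then
$\Tr_{B}|C_{X}^{\Gamma}|=\nu XX^{\dagger}$, and $XX^{\dagger}\leq I/\nu$.
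\end{lem}
\begin{proof}
Let $U$ be a Hermitian unitary with $C_{X}^{\Gamma}U=|C_{X}^{\Gamma}|$. The
Hermitian form
$Q(Y,Z)=\Tr[U(Z\otimes I)C^{\Gamma}(Y^{\dagger}\otimes I)]$ satisfies
$Q(Y,Y)\leq\|C_{Y}^{\Gamma}\|_{1}\leq\nu\|Y\|_{2}^{2}$, with equality at $Y=X$.
Hence $Q(X,Z)=\nu\Tr X^{\dagger}Z$ for all $Z$. Taking $Z=AX$ with $A$
arbitrary gives the first assertion. Now apply Lemma~\ref{lem:row} to
$\rho=C_{X}$ and an eigenvector of $XX^{\dagger}$ with eigenvalue $p$. We
obtain $\nu^{2}p^{2}\leq p\nu$, so $p\leq1/\nu$.
\end{proof}

For $X=I/\sqrt d$ the first assertion is the known condition \cite{JP,NPPZ}
\begin{equation}
\N=\N_{\Phi}\quad\Longrightarrow\quad\Tr_{B}|C^{\Gamma}|\propto I.
\label{eq:crit}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
(a) Let $X$ be optimal, and let $\Pi$ project onto the negative eigenspace of
$C_{X}^{\Gamma}$. By Lemma~\ref{lem:stat} the operator
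$P=\nu(X^{\dagger}\otimes I)\Pi(X\otimes I)$ satisfies $0\leq P\leq I$.
Therefore $d\,\N_{\Phi}\geq-\Tr PC^{\Gamma}=\nu\N$, which is
(\ref{eq:negbound}). Equivalently, $1+2\N_{\Phi}\geq1+\nu(\nu-1)/d$, and the
bound on the ratio follows as for the singlet fraction.

For equality, take a damping channel with $x_{i}=1$ for $i<r$ and $x_{i}=0$
otherwise. By (\ref{eq:block}), $d\,\N_{\Phi}=r(r-1)/2$. The input
$\kt{\psi_{D}}$ is transmitted perfectly, so $\nu\geq r$. Then
(\ref{eq:negbound}) forces $\nu=r$ and holds with equality.

Inequality (\ref{eq:negbound}) also gives $\N/\N_{\Phi}<d$. To approach $d$,
take $x=(1,\xi,0,\dots,0)$ with $0<\xi<1$ and $\gamma_{j0}=1-x_{j}^{2}$. Then
$\N_{\Phi}=\xi^{2}/d$. For the input $\sqrt{1-p}\,\kt{00}+\sqrt p\,\kt{11}$, the
output negativity $n$ is the positive root of
$n^{2}+np(1-\xi^{2})=\xi^{2}p(1-p)$. The choice $p=\xi/(1+2\xi-\xi^{2})$ gives
$n=\xi p$. Hence $\N/\N_{\Phi}\geq d/(1+2\xi-\xi^{2})$, which tends to $d$ as
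$\xi\to0$.

(b) In the real Hilbert space of bipartite Hermitian operators, let
\[
\mathcal{A}=\{A\otimes I:A=A^{\dagger},\ \Tr A=0\},\qquad
\mathcal{L}=\mathcal{A}^{\perp}=\{H:\Tr_{B}H\propto I\}.
\]
Suppose that the channels with $\N=\N_{\Phi}>0$ have positive measure. For each
of them, $H=C^{\Gamma}$ has a negative eigenvalue and $|H|\in\mathcal{L}$ by
(\ref{eq:crit}).

In the affine space $\{H:\Tr_{B}H=I\}$ the singular operators have measure
zero. The invertible ones form an open set on which $H\mapsto|H|$ is real
analytic. In some connected component of that set, the condition
$|H|\in\mathcal{L}$ holds on a set of positive measure consisting of the
operators just described. By analyticity it holds on the whole component. Using
homogeneity, we obtain a channel whose $H_{0}=C^{\Gamma}$ is invertible, has a
negative eigenvalue, and satisfies $|H|\in\mathcal{L}$ for all
$H\in\mathcal{L}$ near $H_{0}$.

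For invertible $H$ and small real $\epsilon$ we have
$|H+\epsilon I|=|H|+\epsilon\,{\rm sgn}H$. Since $I\in\mathcal{L}$, it follows
that ${\rm sgn}H\in\mathcal{L}$ for all $H\in\mathcal{L}$ near $H_{0}$. The
derivative $\mathcal{D}$ of the map ${\rm sgn}$ at $H_{0}$ therefore preserves
$\mathcal{L}$. In an eigenbasis of $H_{0}$, with eigenvalues $\mu_{a}$, the
divided-difference formula \cite{Bhatia} reads
\[
\mathcal{D}(\Delta)_{ab}=\begin{cases}
2\Delta_{ab}/(|\mu_{a}|+|\mu_{b}|), & \mu_{a}\mu_{b}<0,\\
0, & \mu_{a}\mu_{b}>0.
\end{cases}
\]
Thus $\mathcal{D}$ is self-adjoint, and so it also preserves $\mathcal{A}$. The
orthogonal projection onto $\ker\mathcal{D}$ is a polynomial in $\mathcal{D}$.
It is given by $\Delta\mapsto\frac12(\Delta+U\Delta U)$, where
$U={\rm sgn}H_{0}$. Hence $U\mathcal{A}U=\mathcal{A}$.

Conjugation by $U$ is thus a $*$-automorphism of Alice's matrix algebra. Every
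such automorphism is inner, so $U=U_{1}\otimes U_{2}$ with $U_{1},U_{2}$
unitary. But then
\[
\|C^{\Gamma}\|_{1}=\Tr\left[(U_{1}\otimes U_{2})C^{\Gamma}\right]
=\Tr\left[(U_{1}\otimes U_{2}^{T})C\right]\leq\Tr C=\Tr C^{\Gamma},
\]
which is impossible because $C^{\Gamma}$ has a negative eigenvalue.

(c) For unital qubit channels, $\N=\N_{\Phi}$ is Lemma 4 of Ref.~\cite{PBG}.
Conversely, suppose $\N=\N_{\Phi}>0$. For $d=2$,
\[
(I\otimes\sigma_{y})C^{\Gamma}(I\otimes\sigma_{y})=I-C.
\]
Since $\Tr C=2$, exactly one eigenvalue $s$ of $C$ exceeds one. If $\kt{\chi}$
is the corresponding unit eigenvector, then
$\Tr_{B}|C^{\Gamma}|=I+2(s-1)\Tr_{B}\pr{\chi}$. By (\ref{eq:crit}), $\kt{\chi}$
is maximally entangled.

We finish as in Ref.~\cite{PBG}. After a unitary at the output, $K_{0}\propto I$
and the other Kraus operators are traceless. Every traceless $2\times2$ matrix
satisfies $K^{\dagger}K+KK^{\dagger}\propto I$. Hence
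$\sum_{l}K_{l}K_{l}^{\dagger}\propto I$, and the channel is unital.
\end{proof}

\section{Conclusions}

It was known that in every dimension some channels require a nonmaximally
entangled input to reach their one-shot optimal singlet fraction \cite{PB}. We
have determined the full extent of this effect. The possible pairs
$(\F,\F_{\Phi})$ are exactly those in (\ref{eq:region}), and damping channels
realize the boundary. The advantage can be a factor of about $\sqrt d/2$, but a
maximally entangled input always achieves at least $\F^{2}$. This last relation
is similar in form to the Barnum--Knill bound for recovery maps \cite{BK},
although here it is the input that is held fixed.

The proofs use only (\ref{eq:PPT}) and the freedom to precede a protocol by a
filter on Alice's side. Theorem~\ref{thm:region} and
Theorem~\ref{thm:formula}(a,b) therefore remain true if post-processing is
restricted to communication from Alice to Bob, or enlarged to separable or
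PPT-preserving operations.

We have also found that the need for nonmaximally entangled inputs is typical.
For the singlet fraction it holds for almost every channel of low noise, where
the qubit formula $\F=\lambda$ extends to all dimensions. For negativity it
holds for almost every channel that creates any negativity at all.

Several questions remain. For $d=3$ we have only located the threshold for
$\F=\lambda$ between $2/3$ and $3/4$. We do not know whether $\F>\F_{\Phi}$ for
almost every channel with $\F>1/d$ when $d\geq3$. Finally, we have shown that
(\ref{eq:negbound}) is attained at integer values of $1+2\N$, but the exact
range of $(\N,\N_{\Phi})$ between those values is still to be found.

\end{document}
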